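# Canonical desingularization in characteristic zero by translates and valuations

Claude

*Autonomous unpublished manuscript*

## Contents

- Chapter I. Introduction (1. The desingularization theorem; 2. Basic notions)
- Chapter II. The local construction (3. Presentations; 4. The residual order; 5. The invariant)
- Chapter III. The Hilbert–Samuel function (6. Two formal lemmas; 7. The family of translates)
- Chapter IV. Desingularization theorems (8. Embedded desingularization; 9. Universal and canonical desingularization)

## Chapter I. Introduction

This paper gives a short proof of the canonical desingularization theorem of Bierstone and Milman [BM2, Theorem 1.6]. This is the strong form of Hironaka's theorem [H1]: the centres are smooth subspaces of the successive strict transforms, and the Hilbert–Samuel function is locally constant on them. No result from the theory of resolution is assumed. The ground field has characteristic zero.

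(0.1) A *space* is a scheme of finite type (where "point" means closed point), an analytic space over a local field, or a good Berkovich space. Spaces need not be reduced. A *manifold* is a smooth space. The other classes considered in [BM2] are dealt with in Remarks 9.2.

(0.2) We use only the following standard facts about these spaces.

1. A manifold is covered by coordinate charts, on which partial derivatives act on regular functions. Functions with independent differentials are locally part of a coordinate system. A function that vanishes at every point of a manifold is zero.
2. Taylor expansion at a point $a$ of a manifold is a faithfully flat homomorphism from the Noetherian ring $\mathcal O_a$ to $\widehat{\mathcal O}_a=\mathbb F_a[[u_1,\dots,u_n]]$. Here $\mathbb F_a$ is the residue field. (At a non-rigid Berkovich point, completions and Hilbert–Samuel functions are taken after extending scalars to the completed residue field.)
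3. Structure sheaves are coherent, and an increasing sequence of coherent ideals is locally stationary.
4. Blowings-up exist and are proper.

## 1. The desingularization theorem

Let $X$ be a closed subspace of a manifold $M$. A *tower* is a finite sequence

$$M=M_0\xleftarrow{\ \sigma_1\ }M_1\xleftarrow{\ \sigma_2\ }M_2\longleftarrow\cdots,\tag{1.1}$$

where $\sigma_{j+1}$ blows up a smooth centre $C_j\subset M_j$ having only normal crossings with $E_j$. Here $E_j$ is the set of strict transforms of the hypersurfaces $\sigma_{k+1}^{-1}(C_k)$, $k<j$. We call $j$ the *year*, and write $X_j$ for the strict transform of $X$.

For $a\in M_j$, let $a_k$ be its image in $M_k$, let $E(a)=\{D\in E_j:a\in D\}$, and let
$$H_a(k)=\operatorname{length}\mathcal O_{X_j,a}/\mathfrak m_a^{k+1}.$$
In §5 we attach to each $a\in X_j$ the word of Bierstone and Milman,

$$\operatorname{inv}(a)=(H_a,s_1;\ \nu_2,s_2;\ \dots;\ \nu_t,s_t;\ \nu_{t+1}),\qquad \nu_{t+1}\in\{0,\infty\}.\tag{1.2}$$

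Off $X_j$, the word is just $H_a=0$. Functions $H$, and then words, are ordered lexicographically. A tower is *admissible* if $\operatorname{inv}$ is locally constant on each centre. The definition of $\operatorname{inv}$ in year $j$ requires this only of the earlier centres.

**Theorem 1.3.** *If $|X|$ is quasi-compact, there is an admissible tower with the following properties.*

1. *$C_j\subset\operatorname{Sing}X_j$ as long as $X_j$ is singular, and $C_j\subset X_j\cap\bigcup E_j$ afterwards.*
2. *The last strict transform is smooth and has only normal crossings with the last exceptional divisor.*
3. *The tower is canonical: apart from empty centres, it commutes with isomorphisms, with restriction to open subspaces, and more generally with étale morphisms.*

Noncompact analytic spaces, and spaces given without an embedding, are treated in §9.

*Properties of the invariant*

**Theorem 1.4.** *In an admissible tower, let $a\in X_j$, and let $S(a)$ be the germ at $a$ of $\{\operatorname{inv}=\operatorname{inv}(a)\}$.*

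1. *$\operatorname{inv}(b)\le\operatorname{inv}(a)$ if $b$ is near $a$ or lies above $a$.*
2. *In bounded dimension, the possible values of $\operatorname{inv}$ are well-ordered.*
3. *In suitable coordinates, the components of $S(a)$ and the members of $E(a)$ are all coordinate subspaces. If $\operatorname{inv}(a)$ ends in $\infty$, then $S(a)$ is smooth. Otherwise each component is cut out on $S(a)$ by members of $E(a)$.*
4. *Suppose the next centre is, near $a$, a component of $S(a)$, and let $a'$ lie above $a$. If $\operatorname{inv}(a')=\operatorname{inv}(a)$, then this word ends in $0$ and $\mu(a')<\mu(a)$. Here $\mu\ge1$ is a rational invariant whose denominator is bounded in terms of the word.*

"Near" refers to the given topology of $|M_j|$. For analytic spaces, [BM2] also proves semicontinuity in the analytic Zariski topology. That refinement is not needed for Theorem 1.3 and is not reproved here.

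*Earlier proofs*

The proofs in [EV2], [W1] and [K] give a weaker theorem, in which the centres need not lie in $X_j$ or meet it smoothly (see [BM3, §1.1]). The algorithms of [ATW] and [Mc] use weighted blowings-up. The proofs of the strong theorem known to me have two substantial technical parts.

The first describes the Hilbert–Samuel stratum, before and after blowing up, by orders of functions. Hironaka [H2] uses Henselian division. Bierstone and Milman [BM2, Chapter III] use the diagram of initial exponents and a stabilization theorem. Włodarczyk [W2] uses a singular implicit function theorem.

The second shows that the local constructions do not depend on the choices made. This is done either with sequences of test blowings-up [H2], [V], [BM2], [BM3], or with homogenized ideals and automorphisms that exchange hypersurfaces of maximal contact [W1], [K]. The shortest complete route I know is [BM3] together with [BM2, Chapter III].

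*The present proof*

Each of the two parts is replaced by an elementary argument.

(a) We put into normal form not the equations $f(x)$ of $X$ but their translates $f(x+Y)$, as series in $Y$ with coefficients regular in $x$. This requires only the inversion of one finite matrix. Blowing up replaces $Y$ by $yY$, where $y$ is the exceptional equation, and this visibly preserves the normal form. The rest is a dimension count. We need no generic coordinates, no convergent or Henselian division, and no theory of normal flatness. The inequalities of Bennett and Singh [Be], [Si] are obtained along the way.

(b) We compare local data by means of valuations that drop by at most $\varepsilon$ under differentiation. These pull back under a blowing-up by one formula. The order at a point and the order along a divisor are themselves such valuations, so no test sequences or gluing automorphisms are needed.

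*Example 1.5.* Let $X$ be defined by $f_1=z_1^2$ and $f_2=z_2^3+xz_1^2$. Their initial forms define the tangent cone at $0$. The Hilbert–Samuel function is constant along the $x$-axis, but the order of $f_2$ is not. Clearing the multiples of $Y_1^2$ from the translate of $f_2$, by means of the translate of $f_1$, leaves $(z_1+Y_1)^2$ and $(z_2+Y_2)^3$. The lower coefficients of these two polynomials define the $x$-axis.

The shape of the invariant is not new. Maximal contact and coefficients go back to Hironaka and Giraud [G]. The counting of old exceptional divisors and the companion construction are taken from [BM2] (see also [V], [EH]), and the rule for the monomial case from [EV1]. Lemma 6.1 is a variant of known finiteness results [BM1, Theorem 5.2.1], [Ma].

The two devices also have antecedents. Jets along the diagonal describe the Hilbert–Samuel stratum in [LT] and [G], and rescaled translates along an arc underlie the Nash sequences of [Hi]. Device (b) is a valuative, logarithmic counterpart of the description of equivalence by differential saturation and integral closure in [H3] and [BGV]. What I believe to be new is the construction of §7 with its proof, and the invariance argument of §§3–4.

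## 2. Basic notions

We write $\operatorname{ord}_a$ for the order of the Taylor series at $a$. A submanifold *has only normal crossings* with a set $\mathcal E$ of smooth hypersurfaces if, locally, it and the members of $\mathcal E$ are coordinate subspaces. It is *transverse* to $\mathcal E$ if, in addition, it is nowhere locally contained in a member of $\mathcal E$. A local equation of a hypersurface $D$ is denoted $x_D$.

*Blowing up.* Let $\sigma$ have centre $C=\{x_l=0:l\in L\}$, and let $\sigma(a')=a\in C$. Near $a'$, one of these $x_l$, say $y=x_1$, defines $\sigma^{-1}(C)$, and
$$y,\qquad x_l/y\ \ (l\in L,\ l\ne1),\qquad x_l\ \ (l\notin L)\tag{2.1}$$
are coordinates. The homomorphism $\widehat{\mathcal O}_a\to\widehat{\mathcal O}_{a'}$ is injective, and we treat it as an inclusion. If $a\notin C$, we put $y=1$.

*The strict transform.* The *$y$-saturation* of an ideal $I$ is $\{f:y^mf\in I\text{ for some }m\}$. The ideal of the strict transform $X'$ is the $y$-saturation of the ideal generated by $\mathcal I_X$.

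The ring $\mathcal O_{M',a'}$ is flat over $\mathcal O_{M,a}[\mathcal I_C/y]$. Hence $\mathcal O_{X',a'}$ embeds in the flat $\mathcal O_{X,a}$-algebra $\mathcal O_{X',a'}[1/y]$, and nonzerodivisors on $X$ remain nonzerodivisors on $X'$. Since saturation commutes with flat extension, we obtain:

(2.2) If $b\in M_j$ and $e$ is the product of the successive $y$, then the ideal of $X_j$ in $\widehat{\mathcal O}_b$ is the $e$-saturation of $\mathcal I_X\widehat{\mathcal O}_b$.

## Chapter II. The local construction

## 3. Presentations

A *presentation* $P=(N,\mathcal F)$ on an open set $U\subset M$ consists of a closed submanifold $N\subset U$ and a finite set $\mathcal F$ of pairs $(f,d)$. Here $f\in\mathcal O(N)$, and the *weight* $d$ is a positive integer. The *dimension* of $P$ is that of $N$, and its *locus* is
$$S(P)=\{b\in N:\operatorname{ord}_bf\ge d\text{ for all }(f,d)\in\mathcal F\}.$$

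Let $\mathcal E$ be a set of hypersurfaces with only normal crossings, to which $N$ is transverse. Coordinates $(x,z)$, regular or formal, are *adapted* if $N=\{z=0\}$ and the equations of the members of $\mathcal E$ through the point are among the $x$.

Let $\sigma$ have a smooth centre $C\subset S(P)$ with only normal crossings with $\mathcal E$. The *transform* of $P$ is
$$P'=(N',\{(y^{-d}f,d)\}),$$
where $N'$ is the strict transform of $N$. It is defined locally, up to units. Let $\mathcal E'$ consist of $\sigma^{-1}(C)$ and the strict transforms of the members of $\mathcal E$.

We can choose adapted coordinates in which $C$ is a coordinate subspace. At a point of $N'$ we can then take $y$ among the $x$, and (2.1) gives adapted coordinates $(x',z/y)$, with $x'$ depending only on $x$. In particular, $N'$ is transverse to $\mathcal E'$. Clearly $\sigma(S(P'))\subset S(P)$.

**Definition 3.1.** A *probe* at $a$, relative to $\mathcal E$, is a pair $(v,\varepsilon)$, where $v:\widehat{\mathcal O}_a\setminus\{0\}\to[0,\infty)$ is a valuation, $\varepsilon>0$, and
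$$v(\delta h)\ge v(h)-\varepsilon$$
for all $h$ and every $\mathbb F_a$-derivation $\delta$ that preserves each ideal $(x_D)$, $D\in\mathcal E$. We put $v(0)=\infty$.

The probe *satisfies* $P$ if $v\ge\varepsilon$ on the ideal of $N$ and, for each $(f,d)\in\mathcal F$, some extension $F\in\widehat{\mathcal O}_a$ of $f$ has $v(F)\ge d\varepsilon$. Two presentations are *equivalent* at $a$, relative to $\mathcal E$, if the same probes satisfy them.

If $a\notin N$, no probe satisfies $P$.

**Lemma 3.2.** *In adapted coordinates at $a\in N$, a probe satisfies $P$ if and only if $v(z_l)\ge\varepsilon$ for all $l$ and $v(f(x))\ge d\varepsilon$ for all $(f,d)\in\mathcal F$.*

*Proof.* Sufficiency is clear. For necessity, take $F$ as in the definition and use
$$f(x)=F(x,0)\equiv\sum_{|q|<d}\frac{(-z)^q}{q!}\,\partial_z^qF \pmod{(z)^d}.\qquad\square$$

*Remarks 3.3.* The following are immediate.

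1. $a\in S(P)$ if and only if the probe $(\operatorname{ord}_a,1)$ satisfies $P$.
2. Equivalence relative to $\mathcal E$ implies equivalence relative to $\emptyset$.
3. Adjoining a pair $(h|_N,1)$ imposes exactly the condition $v(h)\ge\varepsilon$. It therefore preserves equivalence.
4. Replacing $(f,d)$ by $(f^m,md)$ gives an equivalent presentation, and commutes with transforms.

**Lemma 3.4.** *If two presentations are equivalent at $a$ relative to $\mathcal E$, then their transforms are equivalent relative to $\mathcal E'$ at every point $a'$ above $a$.*

*Proof.* We may assume $a\in C$. Let $(v,\varepsilon)$ be a probe at $a'$, and let $\delta$ be a derivation at $a$ as in Definition 3.1. For a coordinate $w$ vanishing on $C$,
$$(y\delta)(w/y)=\delta w-(w/y)\,\delta y.$$
By (2.1), $y\delta$ is therefore a derivation at $a'$ that preserves the ideals of the members of $\mathcal E'$. Hence $(v|_{\widehat{\mathcal O}_a},\ \varepsilon+v(y))$ is a probe at $a$.

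It suffices to show that this probe satisfies $P$ exactly when $(v,\varepsilon)$ satisfies $P'$. If $a'\in N'$, apply Lemma 3.2 in the coordinates $(x,z)$ and $(x',z/y)$. If $a'\notin N'$, then $v(z_l)=v(y)$ for some $l$, and neither condition holds. $\square$

**Lemma 3.5 (maximal contact).** *Let $a\in S(P)$, and suppose that $\operatorname{ord}_ag=m$ for some $(g,m)\in\mathcal F$. Then there is a presentation $P^-$, of dimension one less and with no larger weights, that is equivalent to $P$ relative to $\emptyset$ at every point near $a$.*

*Proof.* Some derivative $w$ of $g$ of order $m-1$ has order $1$ at $a$. Take $w$ as one of the coordinates on $N$, and put
$$P^-=\big(\{w=0\},\ \{(\partial_w^qf|_{w=0},\ d-q):(f,d)\in\mathcal F,\ 0\le q<d\}\big).$$
Extend functions from $N$ independently of $z$. A probe satisfying $P$ has $v(w)\ge\varepsilon$ and $v(\partial_w^qf)\ge(d-q)\varepsilon$, so it satisfies $P^-$. The converse follows from Lemma 3.2 by expanding $f$ in powers of $w$ modulo $w^d$. $\square$

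By Lemma 3.4 and Remark 3.3(1), $P$ and $P^-$ have the same locus, and so do their successive transforms.

## 4. The residual order

Let $a\in S(P)$. If every $f$ vanishes near $a$, put $\nu_a(P)=\infty$ and $P^+=P$.

Otherwise, raise the $f$ to powers so that all have the same weight $d$, the least common multiple of the weights. Factor out their greatest common monomial in the $x_D$, where $a\in D\in\mathcal E$:
$$f=\Delta g,\qquad \Delta=\prod_D x_D^{\,d\mu_D}.$$
Put
$$\mu=\min_f\frac{\operatorname{ord}_af}{d},\qquad \nu=\nu_a(P)=\mu-\sum_D\mu_D=\min_g\frac{\operatorname{ord}_ag}{d}.$$
The *companion* of $P$ at $a$ is
$$P^+=\big(N,\ \{(g,d\nu)\}\cup\{(\Delta,d-d\nu)\}\big),$$
where pairs of weight $\le0$ are omitted.

**Lemma 4.1.** *Let $b$ be a point near $a$, or a point above $a$ after a blowing-up with centre in $S(P^+)$. In the second case, let $P$, $P^+$ and $\mathcal E$ stand for their transforms.*

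1. *If $b\in S(P)$, then $\nu_b(P)\le\nu$.*
2. *$b\in S(P^+)$ if and only if $b\in S(P)$ and $\nu_b(P)=\nu$. In this case $P^+$ is, up to units, the companion of $P$ at $b$.*

*Proof.* We may assume that $\nu<\infty$ and that $b$ lies on $N$ (or $N'$). Both assertions follow from three facts about the factorization $f=\Delta g$ at $b$:

- $\Delta$ is a unit times a monomial in the $x_D$;
- some $g$ has order at most $d\nu$;
- no $x_D$ vanishing at $b$ divides every $g$.

Near $a$, the first is clear. The other two hold because certain derivatives of the $g$ and of the $g|_{D\cap N}$ do not vanish at $a$.

After a blowing-up with centre $C\ni a$, we have $f'=\Delta'g'$, where $g'=y^{-d\nu}g$ and $\Delta'=y^{d\nu-d}\Delta$. Both factors are regular, since $C\subset S(P^+)$. Take $g$ of order $d\nu$ at $a$. Since $g\in\mathcal I_C^{d\nu}$, the restriction of $g'$ to $\sigma^{-1}(a)\cap N'$ is the dehomogenized initial form of $g$. This is a nonzero polynomial of degree at most $d\nu$. Hence $\operatorname{ord}_bg'\le d\nu$, and $y$ does not divide $g'$. Finally, a $g$ that is nonzero on $D\cap N$ remains nonzero on its strict transform. $\square$

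The next lemma is all that is needed for independence of choices.

**Lemma 4.2.** *Let $P$ and $P_*$ have the same dimension and be equivalent at $a\in S(P)$, relative to $\mathcal E$. Then they have the same $\mu$, $\mu_D$ and $\nu$, and their companions are equivalent at $a$, relative to $\mathcal E$.*

*Proof.* Choose $x$, including the $x_D$, so that it restricts to formal coordinates on both $N$ and $N_*$; a general choice of the remaining coordinates will do. Then $N=\{z=0\}$ and $N_*=\{z=\zeta(x)\}$. The coordinates $(x,z)$ are adapted to $P$, and $(x,z-\zeta)$ to $P_*$. Regard $\mathcal F$ and $\mathcal F_*$ as collections in $\mathbb F_a[[x]]$.

Every probe restricts to a probe on $\mathbb F_a[[x]]$. Conversely, a probe on $\mathbb F_a[[x]]$ extends by
$$v\Big(\sum_q c_q(x)z^q\Big)=\min_q\big(v(c_q)+|q|\varepsilon\big).$$
This is a valuation by Gauss's lemma, and the inequality for derivations holds coefficient by coefficient. By Lemma 3.2 and symmetry:

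(∗) The same probes on $\mathbb F_a[[x]]$ satisfy $\mathcal F$ and $\mathcal F_*$, and they all have $v(\zeta_l)\ge\varepsilon$ for every $l$.

For $\varepsilon\ge1$, the pair $(\operatorname{ord}_a,\varepsilon)$ is a probe, and it satisfies $\mathcal F$ exactly when $\varepsilon\le\mu$. For every $\varepsilon>0$, the pair $(\operatorname{ord}_{x_D},\varepsilon)$ is a probe, and it satisfies $\mathcal F$ exactly when $\varepsilon\le\mu_D$. So the numbers agree, and we may assume them finite.

Given a probe on $\mathbb F_a[[x]]$, put $\eta=\nu\varepsilon+\sum\mu_Dv(x_D)$. The probe satisfies the pairs of $P^+$ exactly when $\eta\ge\varepsilon$ and $v(f)\ge d\eta$ for all $f$. When $\eta\ge\varepsilon$, the pair $(v,\eta)$ is again a probe. By (∗), the condition is therefore the same for $P^+$ and $P_*^+$, and it implies $v(\zeta_l)\ge\varepsilon$. Now apply Lemma 3.2. $\square$

## 5. The invariant

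Let $\iota$ be a function on the manifolds of a tower, with values in a totally ordered set, and locally constant on the centres.

**Definition 5.1.** A presentation $P_i$ on a neighbourhood $U_i$ of $a\in M_i$ *presents $\iota$ at $a$* if, successively for $j=i,i+1,\dots$,
$$\iota\le\iota(a)\ \text{ on }U_j,\qquad S(P_j)=\{b\in U_j:\iota(b)=\iota(a)\}.$$
To pass from $j$ to $j+1$, delete from $U_j$ the closed set of points of $C_j$ where $\iota\ne\iota(a)$. What is left of the centre lies in $S(P_j)$. Let $U_{j+1}$ be the inverse image of what is left of $U_j$, and let $P_{j+1}$ be the transform of $P_j$.

A function that is presented at every point is upper semicontinuous and does not increase along the tower. In that case, every point above $U_i$ with value $\iota(a)$ lies in $U_j$.

The construction starts from the following theorem, which is proved in Chapter III.

**Theorem 5.2.** *To the germ of $X\subset M$ at a point $a\in X$ one can attach a nonempty family of presentations $P=(U,\mathcal F)$ of codimension zero, with weights bounded in terms of $H_a$ and $\dim_aM$, such that:*

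1. *$P$ presents the Hilbert–Samuel function at $a$, in every tower on whose centres this function is locally constant.*
2. *At each $b\in S(P)$, $P$ is equivalent relative to $\emptyset$ to every presentation attached to $b$.*
3. *If $X=M$ near $a$, then $\mathcal F=\emptyset$. Otherwise some member of $\mathcal F$ has order at $a$ equal to its weight.*

Write $\iota_r$ for the word (1.2) cut off after $\nu_r$, with $\iota_1=H$. If the word has ended earlier, $\iota_r$ is the whole word. At each stage we assume that the part already defined is locally constant on the centres. We define $\iota_r$ and prove the following statement by induction on $r$.

**(A$_r$)** *The function $\iota_r$ is presented at every point. At each $a\in X_j$ where the word has not ended, there is a nonempty family $\mathcal P_r(a)$ of presentations of $\iota_r$ at $a$ with this property: if $Q\in\mathcal P_r(a)$ and $b\in S(Q)$ is near $a$ (possibly $b=a$), then each member of $\mathcal P_r(b)$ has the same dimension as $Q$ and is equivalent to $Q$ at $b$, relative to $\emptyset$.*

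By construction, these data will depend only on the germs of the tower at $a$ and its images. Blowings-up whose centres miss those images will have no effect.

For $r=1$, let $\mathcal P_1(a)$ consist of the $P^-$, where $P$ is given by Theorem 5.2 for $X_j\subset M_j$. If $X_j=M_j$ near $a$, take $P$ itself.

*The inductive step*

Assume (A$_r$), and let $a\in X_j$ be a point where the word has not ended. For $1\le q\le r$, let $i_q(a)$ be the least $k$ such that $\iota_q(a_k)=\iota_q(a)$. Let $\mathcal E_q(a)$ be the set of $D\in E(a)$ that come from centres $C_k$ with $k\ge i_q(a)$, and put $\mathcal E_0(a)=E(a)$. These sets decrease with $q$. Define
$$E^r(a)=\mathcal E_{r-1}(a)\setminus\mathcal E_r(a),\qquad s_r(a)=\#E^r(a).$$

Put $i=i_r(a)$, choose $Q\in\mathcal P_r(a_i)$, and let $(N,\mathcal F)$ be its transform in year $j$. Starting from $\mathcal E=\emptyset$ in year $i$, we see that $N$ is transverse to $\mathcal E_r(a)$. Set
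$$P=\big(N,\ \mathcal F\cup\{(x_D|_N,1):D\in E^r(a)\}\big).\tag{5.3}$$

**Lemma 5.4.** *Let $b$ lie in or above a small neighbourhood $V$ of $a$, and suppose that $\iota_r(b)=\iota_r(a)$.*

1. *$E^r(b)$ consists of the strict transforms of members of $E^r(a)$ that contain $b$. The set $\mathcal E_r(b)$ consists of the members of $E(b)$ that come from centres $C_k$ with $k\ge i$.*
2. *If also $s_r(b)=s_r(a)$, then each presentation (5.3) formed at $b$ has the same dimension as $P$, and is equivalent at $b$ to the transform of $P$, relative to $\mathcal E_r(b)$.*

*Proof.* Take $V$ so small that it meets only those members of $E_j$ that contain $a$, and that its image in $M_i$ lies in the neighbourhood given by (A$_r$) for $Q$. Arrange also that, for $k<j$, its image in $M_k$ meets $C_k$ only where $\iota_r=\iota_r(a_k)$.

Let $D\in E(b)$ come from $C_k$, so that $b_k\in C_k$. For $1\le q\le r$, we have $D\in\mathcal E_q(b)$ exactly when $\iota_q(b_k)=\iota_q(a)$. If $k\ge j$, this holds by monotonicity. If $k<j$, then $D\in E(a)$ and $\iota_q(b_k)=\iota_q(a_k)$, so it holds exactly when $D\in\mathcal E_q(a)$. This proves (1).

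By monotonicity, $b_i\in S(Q)$ and $i_r(b)\le i$. For $i_r(b)\le k<i$ we have $\iota_r(b_k)=\iota_r(a)<\iota_r(a_k)$, so $b_k\notin C_k$. The family used to form (5.3) at $b$ is therefore $\mathcal P_r(b_i)$. Now (2) follows from (A$_r$), Lemma 3.4 and Remark 3.3(3). $\square$

The transform of $(x_D,1)$ under a blowing-up with centre in $D$ is $(x_{D'},1)$. By Lemma 5.4(1), $P$ therefore presents $(\iota_r,s_r)$ at $a$. Define
$$\nu_{r+1}(a)=\nu_a(P),\quad\text{computed relative to }\mathcal E_r(a).$$
By Lemmas 5.4(2) and 4.2, this does not depend on $Q$. The same lemmas show that $P$ and its transforms compute $\nu_{r+1}$ at every point of their loci in or above $V$. Repeated use of Lemma 4.1 then shows that $P^+$ presents $\iota_{r+1}$ at $a$.

If $\nu_{r+1}(a)$ is $0$ or $\infty$, the word ends. Otherwise some $g$ in $P^+$ has order equal to its weight, and we let $\mathcal P_{r+1}(a)$ consist of all the presentations $(P^+)^-$ so obtained. At a point $b\in S(P^+)$ near $a$, $P^+$ is the companion of $P$ at $b$. Hence Lemmas 5.4(2), 4.2 and 3.5, with Remark 3.3(2), give (A$_{r+1}$).

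The dimension drops at each step, and $\nu=\infty$ in dimension zero. So the word ends, and $\operatorname{inv}$ is defined.

*Proof of Theorem 1.4.* (1) holds because $\operatorname{inv}$ is presented at every point.

(2) Hilbert–Samuel functions are well-ordered, by Lemma 6.1 below. Suppose the weights in $\mathcal P_r$ are at most $w$. Then $\nu_{r+1}$ and the corresponding $\mu$, $\mu_D$ lie in $\frac1{w!}\mathbb N\cup\{\infty\}$, and the weights in $\mathcal P_{r+1}$ are at most $w!\max(1,\nu_{r+1})$. Thus each entry ranges over a well-ordered set determined by the preceding entries. The length of the word is bounded.

(3) Let $P$ be the presentation (5.3) at the last step $r=t$. If the word ends in $\infty$, then $S(a)=N$. If it ends in $0$, then $P^+=(N,\{(\Delta,d)\})$. For $T\subset\mathcal E_t(a)$, put
$$\mu(T)=\sum_{D\in T}\mu_D,\qquad Z_T=N\cap\bigcap_{D\in T}D.$$
The components of $S(a)$ are the $Z_T$ with $T$ minimal subject to $\mu(T)\ge1$.

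In both cases, the ideal of $S(a)$ is generated in adapted coordinates by the $z_l$ and a set of monomials in the $x_D$, $D\in\mathcal E_t(a)$. The other members of $E(a)$ contain $S(a)$, by Lemma 5.4(1). Their equations have differentials that are independent modulo these $dx_D$, so they can be exchanged for some of the $z_l$. This gives the required coordinates.

(4) If the word ends in $\infty$, then $N'$ is empty above $a$, and $\operatorname{inv}$ drops. Otherwise put $\mu(a)=\mu(\mathcal E_t(a))$. Let the centre be $Z_T$, and suppose $\operatorname{inv}(a')=\operatorname{inv}(a)$. Then $a'\in N'$, so $a'$ misses the strict transform of some $D_*\in T$. Since $\Delta'=y^{-d}\Delta$, the old exponents are unchanged, and the new hypersurface has exponent
$$\mu_{\rm new}=\mu(T)-1<\mu_{D_*},\tag{5.5}$$
by minimality of $T$. Hence $\mu(a')<\mu(a)$. $\square$

## Chapter III. The Hilbert–Samuel function

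## 6. Two formal lemmas

Let $\mathbb F$ be a field and $Y=(Y_1,\dots,Y_n)$. For an ideal $I\subset\mathbb F[[Y]]$, put
$$H_I(k)=\dim\mathbb F[[Y]]/(I+(Y)^{k+1}).$$
Let $\operatorname{in}I\subset\mathbb F[Y]$ be the homogeneous ideal of initial (lowest-degree) forms. It has the same function $H$.

**Lemma 6.1.** *Given $n$ and $H:\mathbb N\to\mathbb N$, there is $K=K(n,H)$ such that, for every $\mathbb F$ and $I$, if $H_I(k)\le H(k)$ for $k\le K$, then $H_I(k)\le H(k)$ for all $k$. Consequently:*

1. *If $H_I=H$, then $\operatorname{in}I$ is generated in degrees $\le K$.*
2. *The functions $H_I$ are well-ordered lexicographically.*

*Proof.* By passing to the leading monomials of $\operatorname{in}I$, it suffices to consider monomial ideals. Suppose there is a counterexample $I_K$ for every $K$. Choose a subsequence along which the membership of each monomial is eventually constant. The limit is a monomial ideal $I_\infty$ with $H_{I_\infty}\le H$ pointwise. It is finitely generated, so $I_\infty\subset I_K$ for some $K$. Then $H_{I_K}\le H$ pointwise, a contradiction.

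For (1), apply this to the ideal generated by the forms of degree $\le K$ in $\operatorname{in}I$.

For (2), a lexicographically nonincreasing sequence $H_m$ has a pointwise limit $H\le_{\rm lex}H_m$. For large $m$, $H_m$ agrees with $H$ up to $K(n,H)$. Then $H_m\le H$ pointwise, so $H_m=H$. $\square$

Now let $B=\mathbb F[[u]]$, and let $\pi$ be an $n$-tuple in the maximal ideal of $B$. Let $J\subset B[[Y]]$ be generated by the translates $f(\pi+Y)$, $f\in I$.

A finite family $G_l(u,Y)\in J$ is a *basis* if the initial forms $\overline G_l$ of the $G_l(0,Y)$ generate $\operatorname{in}I$. Put $d_l=\deg\overline G_l$. Given a basis, choose a set $\Lambda$ of pairs $(\gamma,l)$ such that the forms $Y^\gamma\overline G_l$ are a vector space basis of $\operatorname{in}I$.

For $0\ne e\in B$, let $J'$ be the $e$-saturation of the ideal generated by the $f(\pi+eY)$, $f\in I$.

**Lemma 6.2.** *Let $(G_l)$ be a basis. Suppose that each $G_l'=e^{-d_l}G_l(u,eY)$ lies in $B[[Y]]$, and that $G'_l(0,Y)$ has order at least $d_l$. Then every element of $J'$ is a sum*
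$$\sum_{(\gamma,l)\in\Lambda}b_{\gamma l}\,Y^\gamma G_l',\qquad b_{\gamma l}\in B.$$
*In particular, taking $e=1$, this holds for $J$ and the $G_l$.*

*Proof.* Complete the $Y^\gamma\overline G_l$ to a basis of $\mathbb F[Y]$ by monomials $Y^\beta$, $\beta\in\Omega$. Give $Y$ weight $1$, and give $u$ an integer weight greater than every $d_l$. Then $G_l$ and $G'_l$ both have weighted initial form $\overline G_l$. Solving weight by weight, we get a unique expansion of any $h\in B[[Y]]$:
$$h=\sum_\Lambda b_{\gamma l}Y^\gamma G_l+\rho(h),\qquad\rho(h)=\sum_{\beta\in\Omega}b_\beta Y^\beta.$$
The $G'_l$ likewise give a remainder $\rho'(h)$. Both $\rho$ and $\rho'$ are $B$-linear and continuous.

First, $\rho(J)=0$. Indeed, $J$ is obtained from $I\cdot B[[Y]]$ by the substitution $Y\mapsto Y+\pi$, which does not change the terms of lowest degree in $u$. The coefficients of these terms, in any element of $J$, therefore lie in $I$. If $h\in J$, then $\rho(h)\in J$. But no nonzero element of $I$ is supported in $\Omega$, as its initial form shows. So $\rho(h)=0$.

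Let $\theta$ be the substitution $Y\mapsto eY$. Up to powers of $e$, it takes $Y^\gamma G_l$ to $Y^\gamma G'_l$ and $Y^\beta$ to itself. Hence $\rho'\theta=\theta\rho$. For $h\in J$ and any $\gamma$,
$$e^{|\gamma|}\rho'(Y^\gamma\theta h)=\theta\rho(Y^\gamma h)=0.$$
Since $B[[Y]]$ is a domain, $\rho'$ vanishes on the ideal generated by $\theta J$, and then on its saturation $J'$. $\square$

## 7. The family of translates

We now prove Theorem 5.2.

*The construction*

Let $U$ be a chart at $a$ with coordinates $x_1,\dots,x_n$, on which $\mathcal I_X$ is generated by finitely many functions $f_m$. Their translates are
$$f_m(x+Y)=\sum_\beta\frac{\partial^\beta f_m}{\beta!}\,Y^\beta\ \in\ \mathcal O(U)[[Y]].$$
Evaluating the coefficients at $b\in U$ gives generators of the ideal $I_b\subset\mathbb F_b[[Y]]$ of $X$ at $b$. Put $H=H_a$ and $K=K(n,H)$.

For each $d\le K$, choose a set $A_d$ of exponents of degree $d$ such that the coefficients of the $Y^\alpha$, $\alpha\in A_d$, are linear coordinates on $(\operatorname{in}I_a)_d$. We call this a set of *pivots* in degree $d$. Put $A=\bigcup_{d\le K}A_d$.

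Taking the coefficients indexed by $A$ maps $I_a$ onto $\mathbb F_a^A$. So we can choose $\#A$ of the series $Y^\gamma f_m(x+Y)$ whose matrix of $A$-coefficients is invertible at $a$. Shrink $U$ and invert the matrix. We obtain $\mathcal O(U)$-linear combinations of these series,
$$G_\alpha=Y^\alpha+\sum_{\beta\notin A}c_{\alpha\beta}(x)\,Y^\beta,\qquad\alpha\in A.\tag{7.1}$$
The presentation is
$$P=\big(U,\ \{(c_{\alpha\beta},\ |\alpha|-|\beta|):|\beta|<|\alpha|\}\big).\tag{7.2}$$
Its weights are at most $K$. We will shrink $U$ once more, in Step 3 below.

*The effect of blowing up*

Suppose that the transform $P_j$ is defined at $b\in M_j$; the case $j=0$ is included. Extend all coefficients to $\mathbb F=\mathbb F_b$, which changes no orders or Hilbert–Samuel functions. We use the notation of §6 with the following data:

- $B=\widehat{\mathcal O}_b=\mathbb F[[u]]$ and $I=I_{b_0}$;
- $\pi$ is the pull-back of $x-x(b_0)$;
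- $e$ is as in (2.2).

Then $J'$ contains
$$G'_\alpha=Y^\alpha+\sum_{\beta\notin A}e^{|\beta|-|\alpha|}c_{\alpha\beta}\,Y^\beta.$$
The coefficients with $|\beta|<|\alpha|$ are exactly the functions of $P_j$, so they lie in $B$. Thus
$$b\in S(P_j)\iff G'_\alpha\in(u,Y)^{|\alpha|}\ \text{ for all }\alpha\in A.\tag{7.3}$$

**Lemma 7.4.** *There is an $\mathbb F$-automorphism $\varphi$ of $B[[Y]]$, fixing $Y$, that takes $\mathcal I_{X_j}B[[Y]]$ onto $J'$.*

*Proof.* We construct a local homomorphism $\varphi:B\to B[[Y]]$ such that
$$\varphi(h)\equiv h\bmod (Y),\qquad\varphi(\pi)=\pi+eY,\qquad\varphi(e)=e\cdot\text{unit}.$$
Its extension fixing $Y$ is an automorphism, and by (2.2) it has the required property.

For $j=0$, take $\varphi(u)=u+Y$. Suppose that $\varphi$ is given and that $B\subset B'$ comes from a further blowing-up, with centre $\{u_l=0:l\in L\}$ and $y=u_1$. Follow $\varphi$ by the substitution $Y\mapsto yY$. The resulting map $B\to B'[[Y]]$ sends $\pi$ to $\pi+eyY$, and $u_l$ to $u_l+yw_l$ with $w_l\in(Y)$. In particular it sends $y$ to $y(1+w_1)$. It extends to $B'$ by
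$$u_l/y\longmapsto\frac{u_l/y+w_l}{1+w_1}\qquad(l\in L,\ l\ne1).\qquad\square$$

Let $V_k$ be the image of $J'$ in $B[[Y]]/(u,Y)^{k+1}$. By the lemma, its codimension is $H_b^{(n)}(k)$, where $H_b^{(n)}$ denotes the $n$-fold partial sum of $H_b$.

*Proof of Theorem 5.2(1)*

We verify Definition 5.1 by induction on $j$.

*Step 1: $H_b\le H$ pointwise.* Let $\psi:B\to\mathbb F[[Y]]$ be $\varphi$ followed by setting $u=0$. The ideal generated by $\psi(\mathcal I_{X_j})$ contains the $G'_\alpha(0,Y)$. Those with $|\alpha|\le k$ are linearly independent modulo $(Y)^{k+1}$. So the Hilbert–Samuel function of this ideal is at most $H(k)$ for $k\le K$.

By semicontinuity of rank, the same is true for the homomorphism $u\mapsto\psi(u)+sY$, for all but finitely many $s\in\mathbb F$. For general $s$ this homomorphism is an isomorphism. Hence $H_b(k)\le H(k)$ for $k\le K$, and Lemma 6.1 gives the inequality for all $k$.

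*Step 2: if $H_b=H$, then $b\in S(P_j)$.* For $k\le K$, the dimension of $V_k$ is then the number of monomials $u^\gamma Y^\alpha$ of degree $\le k$ with $\alpha\in A$. Project $V_k$ onto the span of these monomials. The projection takes $u^\gamma G'_\alpha$ to $u^\gamma Y^\alpha$, so it is surjective, and hence injective. For $k=|\alpha|-1$ it takes $G'_\alpha$ to $0$. Thus $G'_\alpha\in(u,Y)^{|\alpha|}$, and (7.3) applies.

In year $0$, it follows that the initial forms of the $G_\alpha(b,Y)$ have degree $|\alpha|$ and are independent. By counting, they span $\operatorname{in}I_b$ in degrees $\le K$. Lemma 6.1(1) gives:

(7.5) If $b\in U$ and $H_b=H$, then the $G_\alpha$ are a basis at $b$, with $d_\alpha=|\alpha|$, and the $A_d$ are pivots at $b$.

*Step 3: the converse in year $0$.* Let $r_k=\dim(\operatorname{in}I_a)_{\le k}$. Consider the matrix of coefficients of the $Y^\gamma f_m(x+Y)$ modulo $(Y)^{k+1}$. We have $H_b(k)\ge H(k)$ exactly when its minors of size $r_k+1$ vanish at $b$.

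Let $\mathfrak c$ be the ideal generated by the functions of $P$, so that $G_\alpha\in(Y)^{|\alpha|}$ modulo $\mathfrak c$. Apply Lemma 6.2 at $a$, with $e=1$. Modulo $\mathfrak c$, every row of the matrix is an $\widehat{\mathcal O}_a$-linear combination of the $r_k$ vectors $Y^\gamma G_\alpha$ with $(\gamma,\alpha)\in\Lambda$ and $|\gamma|+|\alpha|\le k$. So the minors lie in $\mathfrak c\widehat{\mathcal O}_a\cap\mathcal O_a=\mathfrak c\mathcal O_a$.

By (0.2)(3), near $a$ the ideal generated by these minors for all $k$ is generated by finitely many of them. After shrinking $U$, they all vanish on $S(P)$. Together with Step 1, this gives $H_b=H$ on $S(P)$.

*Step 4: the converse in year $j$.* Let $b\in S(P_j)$. Then $b_0\in S(P)$, so the $G_\alpha$ are a basis at $b_0$, by Step 3 and (7.5). Their pull-backs are a basis of $J$. By (7.3) and Lemma 6.2, for every $k$ the space $V_k$ is spanned by the
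$$u^\delta Y^\gamma G'_\alpha,\qquad(\gamma,\alpha)\in\Lambda,\quad|\delta|+|\gamma|+|\alpha|\le k.$$
Counting them gives $H_b^{(n)}\ge H^{(n)}$ pointwise. With Step 1, this forces $H_b=H$. $\square$

*Proof of Theorem 5.2(2) and (3)*

Work in year $0$ at a point $b\in X$, with $B=\widehat{\mathcal O}_b$, and fix a probe $(v,\varepsilon)$. Say that $G=\sum G_{[\beta]}Y^\beta\in B[[Y]]$ has *height* $\ge m$ if
$$v(G_{[\beta]})\ge(m-|\beta|)\varepsilon\quad\text{for all }\beta.$$
The probe satisfies $P$ exactly when each $G_\alpha$ has height $\ge|\alpha|$. A change of the coordinates $x$ acts on the translates by a $B$-automorphism of $B[[Y]]$ preserving $(Y)$. So $J$, bases and heights do not depend on the coordinates.

**Lemma 7.6.** *Suppose that $J$ has a basis $(G_l)$ in which each $G_l$ has height $\ge d_l$. Let $A_*$ be any choice of pivots at $b$ in the degrees $<m$. If $G\in J$ and $G_{[\alpha]}=0$ for all $\alpha\in A_*$, then $G$ has height $\ge m$.*

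*Proof.* For $\lambda=(\gamma,l)\in\Lambda$, put $g_\lambda=Y^\gamma G_l$ and $d_\lambda=|\gamma|+d_l$. Then $g_\lambda$ has height $\ge d_\lambda$. By Lemma 6.2,
$$G=\sum_{d_\lambda<m}b_\lambda g_\lambda+R,$$
where $R$ has height $\ge m$. The hypothesis on $G$ is the linear system
$$\sum_{d_\lambda<m}b_\lambda\,(g_\lambda)_{[\alpha]}=-R_{[\alpha]},\qquad\alpha\in A_*.$$
At $b$ its matrix is block triangular by degree, with invertible diagonal blocks. So its determinant is a unit, and $\sum d_\lambda=\sum|\alpha|$. Every term of the numerator in Cramer's rule for $b_\lambda$ has value at least
$$\Big(m+\sum_{\lambda'\ne\lambda}d_{\lambda'}-\sum_\alpha|\alpha|\Big)\varepsilon=(m-d_\lambda)\varepsilon.$$
Hence each $b_\lambda g_\lambda$ has height $\ge m$. $\square$

Let $b\in S(P)$, and let $P_*$ be constructed at $b$ with any choices. By (7.5), both systems (7.1) are bases at $b$. Each of their members has zero coefficients at its system's pivots of lower degree. Applying Lemma 7.6 in both directions proves (2).

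For (3), suppose $I_a\ne0$, and take $f\in I_a$ of least order $d$. Expand $f(x+Y)$ by Lemma 6.2 and set $Y=0$. This shows that $f$ lies in the ideal generated by the $c_{\alpha0}$. So for some $\alpha$ we have $|\alpha|\le\operatorname{ord}_ac_{\alpha0}\le d\le|\alpha|$. $\square$

*Remark 7.7.* Let $(F_l)$ be the standard basis of $I_a$ [BM2, Corollary 3.19], with orders $d_l$. The translates of the $F_l$ form a basis, and the translate of $F_l$ contains no monomial of the diagram of initial exponents in degree $<d_l$. By Lemma 7.6, $P$ is equivalent to the formal presentation $\{(F_l,d_l)\}$ of [BM2]. Since §5 follows the recipe of [BM2, §1], our $\operatorname{inv}$ is their $\operatorname{inv}_X$. This identification is not used in the proofs.

## Chapter IV. Desingularization theorems

## 8. Embedded desingularization

We first select one component of $S(a)$. If $\operatorname{inv}(a)$ ends in $\infty$, put $\tau(a)=0$. Otherwise let $\tau(a)$ be the lexicographic maximum of
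$$\Big(-\#T,\ \ \mu(T),\ \ \sum_{D\in T}2^{k(D)}\Big)\qquad\text{over }T\subset\mathcal E_t(a)\text{ with }\mu(T)\ge1,$$
where $D$ comes from the centre $C_{k(D)}$. Put $\operatorname{inv}^e=(\operatorname{inv},\tau)$. In bounded dimension its values are well-ordered, by the proof of Theorem 1.4(2).

**Lemma 8.1.** *The function $\operatorname{inv}^e$ is upper semicontinuous, and its level set near $a$ is a component of $S(a)$. If this component is the next centre near $a$, then $\operatorname{inv}^e(a')<\operatorname{inv}^e(a)$ for every $a'$ above $a$.*

*Proof.* We may assume that the word ends in $0$. The maximizing set $T$ is unique and is minimal under inclusion. At a nearby point $b\in S(a)$, the competing sets are those competing at $a$ whose members all contain $b$, and the $\mu_D$ are the same. So $\tau(b)\le\tau(a)$, with equality exactly on $Z_T$.

Suppose $\operatorname{inv}(a')=\operatorname{inv}(a)$. Let $T'$ compete at $a'$, and let $D_*\in T$ be as in (5.5). If $T'$ does not contain the new hypersurface, then it competes at $a$, and it differs from $T$ because $D_*\notin T'$. If it does contain the new hypersurface, replace that hypersurface by $D_*$. This gives a set competing at $a$, with the same cardinality and larger $\mu$. In both cases the value of $T'$ is less than $\tau(a)$. $\square$

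*Proof of Theorem 1.3.* Let
$$\Sigma_j=\begin{cases}\operatorname{Sing}X_j&\text{if $X_j$ is singular,}\\ \{a\in X_j:s_1(a)>0\}&\text{if $X_j$ is smooth.}\end{cases}$$
This set is closed; in the second case, $H$ is locally constant on $X_j$, so $s_1$ is upper semicontinuous. It is also a union of level sets of $\operatorname{inv}$, because a point $a\in X_j$ is smooth exactly when $H_a(k)=\binom{m+k}{k}$ for some $m$.

If $\Sigma_j\neq\emptyset$, then $\operatorname{inv}^e$ attains a maximum on it, by quasi-compactness. Let $C_j$ be the set where the maximum is attained. It is closed, and near each of its points $a$ it is a component of $S(a)$. By Theorem 1.4(3), it is a smooth admissible centre. Assertion (1) holds by construction.

Once $X_j$ is smooth, it stays smooth. Within each of the two phases, the maximum decreases strictly at every step, by Lemma 8.1. Hence $\Sigma_j=\emptyset$ after finitely many steps.

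At that stage, let $a\in X_j$ and $i=i_1(a)$. Then $X_i$ is smooth at $a_i$, and $E(a)=\mathcal E_1(a)$ because $s_1(a)=0$. Applying the transform of §3 to the presentation $(X_i,\emptyset)$ near $a_i$ shows that $X_j$ is transverse to $E(a)$. This proves (2).

For (3), pull the tower back by an étale morphism. The choices made in §§5 and 7 pull back to legitimate choices, so the invariant is preserved. Deleting empty centres affects neither $\operatorname{inv}$ nor the comparison of values of $\tau$. If the pull-back of $C_j$ is nonempty, it is therefore the centre that the same rule prescribes for the pulled-back space. $\square$

## 9. Universal and canonical desingularization

*Noncompact analytic spaces*

Let $L\subset|X|$ be compact. Run the algorithm, taking maxima only over points above $L$. By semicontinuity and properness, before each step we can shrink $M$ around $L$ so that no larger value occurs on $\Sigma_j$. In the same way, we discard $\Sigma_j$ if it has no point above $L$.

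This gives the tower of Theorem 1.3 over a neighbourhood of $L$, and hence over every relatively compact open set. These towers are compatible, by (3). They glue to a canonical, locally finite sequence of blowings-up.

*Spaces without a given embedding*

**Theorem 9.1.** *Every quasi-compact space $X$ has a finite sequence of blowings-up with smooth centres on which the Hilbert–Samuel function is locally constant, with the following properties. For every local embedding of $X$ in a manifold, the sequence induces a tower satisfying (1) and (2) of Theorem 1.3. Apart from empty centres, it commutes with étale morphisms, and in particular with isomorphisms between open subspaces of different spaces.*

*Proof.* We change only the definition of $\mathcal P_1(a)$. Choose a submanifold $N_0$ of least dimension containing the germ of $X_j$ at $a$; this dimension is $H_a(1)-1$. Apply Theorem 5.2 to $X_j\subset N_0$, and then apply Lemma 3.5 unless $X_j=N_0$ near $a$.

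The result presents $H$, since strict transforms along centres in $X_j$ can be computed inside $N_0$. Its dimension is determined by $H_a$.

To check the equivalence required in (A$_1$), take coordinates $(x,z)$ with $N_0=\{z=0\}$, and denote the increments by $(Y,Z)$. At any point of the locus, the $G_\alpha(x,Y)$ together with the $z_l+Z_l$ form a basis for $X_j\subset M_j$. As pivots we can take $A$ together with all exponents involving $Z$. By Lemmas 7.6 and 3.2, the presentation on $N_0$ is then equivalent to the presentation (7.2) formed in $M_j$. So (A$_1$) holds, and §§5 and 8 apply unchanged.

Consider towers with centres in the $X_j$. The modified invariant is unaffected if we replace $M$ by an étale neighbourhood, or by a submanifold containing $X$, because the same presentations can be used.

Any two local embeddings $X\subset M$ and $X\subset M_*$ are related by such changes. To see this, embed $X$ diagonally in $M\times M_*$. Let $x_l^*$ be coordinates on $M_*$, and extend $x^*_l|_X$ to functions $h_l$ on $M$. Then $\{x_l^*=h_l\}$ is a submanifold that contains $X$ and is étale over $M$. The same construction works with $M$ and $M_*$ exchanged.

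Hence $\operatorname{inv}^e$ is defined on $X_j$ itself, and the proof of Theorem 1.3 applies. $\square$

*Remarks 9.2.* (1) By étale compatibility, the centres descend to algebraic spaces. For the space of rational points of a scheme, restrict the tower of the scheme. Analytic spaces in the sense of Serre over a non-archimedean field are handled in the same way, since locally they are the rational points of affinoid spaces.

(2) For a hypersurface $f=0$, Chapter III is unnecessary. The order determines $H$, and $(U,\{(f,\operatorname{ord}_af)\})$ presents the order, by the argument of Lemma 4.1. Chapter II uses only differentiation, the implicit function theorem, injectivity of Taylor expansion, and division by a coordinate. The proof therefore also covers the quasianalytic hypersurfaces of [BM2].
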